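\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{MT}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\hash}{\mathbin{\#}}
\newcommand{\Zsp}{\mathcal{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Symmetric pairs have no Wheeling formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Duflo isomorphism is given, for all Lie algebras at once, by a single series of graphs. Duflo and Torossian conjectured that every symmetric pair $\fg=\fk\oplus\fp$ has a similar isomorphism, from $S(\fp)^\fk$ to its algebra of invariant differential operators, and Rouvi\`ere's series of wheels provides one to order three. We prove that no series of graphs provides one to order four. More strongly, in large dimensions the isomorphism cannot be chosen to depend smoothly on the structure constants. We also construct a symmetric pair over a finite-dimensional commutative ring which has no symbol-preserving isomorphism at all. The proofs average a hypothetical isomorphism into a series of graphs, and then evaluate the series on a Lie superalgebra, where it would have to turn a cusp into a node.
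\end{abstract}
\maketitle

For a Lie algebra, the failure of symmetrization to respect products of invariants is repaired by gluing in wheels. For a symmetric pair, wheels repair it only in special cases, and it is natural to ask whether more complicated graphs will repair it in general. This paper shows that they will not. The first error left by the wheels cannot be removed by any formula.

\section{The theorem and the algebras and maps which appear in it}

We give the statement at once, and explain its terms in the subsections that follow. Vector spaces are complex, and Lie algebras are finite-dimensional.

\begin{MT}\leavevmode
\begin{enumerate}
\item No Wheeling formula, even a metric one, is a Duflo map to order $4$ on the pair $(\mathfrak{gl}_n,\mathfrak{o}_n)$ for infinitely many $n$.
\item Let $\dim K\geq 153$ and $\dim P\geq 171$. There is no map $\Phi$ of class $C^4$, from a neighbourhood of $0$ in the space of brackets $\Zsp(K,P)$ to $\End(S^{\leq 6}P)$, such that $\Phi(\mu)$ restricts to a Duflo map to order $4$ whenever $\mu$ is a Lie bracket.
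\item There is a finite-dimensional commutative local algebra $R$, and a symmetric pair over $R$ with $\fk$ and $\fp$ free of rank $10$, which has no Duflo map, even to order $4$.
\end{enumerate}
\end{MT}

We have not tried to make the dimensions small.

\subsection{The algebra $A$ and the product $\hash$.}\label{product}

A {\it symmetric pair} is a Lie algebra with a decomposition $\fg=\fk\oplus\fp$ such that
\[
[\fk,\fk]\subset\fk,\qquad [\fk,\fp]\subset\fp,\qquad [\fp,\fp]\subset\fk .
\]
Write $U$ for the enveloping algebra of $\fg$. The space $(U/U\fk)^\fk$ consists of the classes of those $u\in U$ with $\fk u\subset U\fk$. It inherits a product from $U$, and it is the algebra of invariant differential operators on the associated symmetric space.

By the Poincar\'e--Birkhoff--Witt theorem, the symmetrization map $\beta$ induces an isomorphism of $\fk$-modules $S(\fp)\to U/U\fk$. For $u,v\in S(\fp)$, define $u\hash v\in S(\fp)$ by
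\[
\beta(u\hash v)\equiv\beta(u)\beta(v)\pmod{U\fk}.
\]
The graded space
\[
A=\bigoplus_{i\geq 0}A_i=S(\fp)^\fk
\]
now has two products. One is its usual product. The other, $\hash$, makes it a copy of $(U/U\fk)^\fk$. The same definitions apply to Lie superalgebras, and to pairs whose summands are free modules over a commutative $\C$-algebra.

Operators on densities are obtained by shifting $\fk$ by a multiple of the character $\kappa\mapsto\tr_\fp\ad\kappa$. This character vanishes on every pair used in our proofs. So the Main Theorem holds equally for half-densities, or for densities of any other weight.

\subsection{Duflo maps.}

\begin{defn}
A {\bf Duflo map} is a linear map $\Phi:A\to A$ such that $\Phi-1$ lowers degrees and $\Phi(uv)=\Phi(u)\hash\Phi(v)$. A {\bf Duflo map to order $r$} is a linear map $\Phi:A_{\leq 6}\to A_{\leq 6}$ such that $\Phi-1$ lowers degrees and
\begin{equation}\label{order}
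\deg\bigl(\Phi(uv)-\Phi(u)\hash\Phi(v)\bigr)<i+j-r
\end{equation}
whenever $u\in A_i$, $v\in A_j$ and $i+j\leq 6$.
\end{defn}

Here $\deg 0=-\infty$. We stop at degree $6$ only because we shall need nothing higher.

When the symmetric space is a group, a Duflo map is provided by Duflo's theorem \cite{D1}. It is a differential operator with constant coefficients, built from the traces $\tr(\ad x)^{2k}$, whose graphs are the wheels. Kontsevich \cite{K} gave a proof by graphs, which also applies to Lie superalgebras. The corresponding identity between Jacobi diagrams is the Wheeling theorem, conjectured in \cite{BGRT} and proved in \cite{BLT}.

That the two products on $A$ are isomorphic for every symmetric pair is a conjecture of Duflo \cite{D2}, which Torossian \cite{T} sharpened to his ``polynomial conjecture''. Rouvi\`ere \cite{R1,R2} studied the natural series of wheels for a symmetric pair. He showed that it is a Duflo map for solvable pairs, and Alekseev and Meinrenken \cite{AM} showed the same for pairs with an invariant metric in which $\fk$ and $\fp$ are isotropic. In general its error is recorded by Rouvi\`ere's function $e(X,Y)$. When $\tr_\fp\ad$ vanishes on $\fk$, the first non-constant term of this function is a multiple of
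\[
(\tr_\fp-\tr_\fk)\bigl(\ad[X,Y]\bigr)^2 ,
\]
so that the wheels are a Duflo map to order $3$. Thus the number $4$ in the Main Theorem cannot be lowered. Cattaneo and Torossian \cite{CT} expressed both the product and the generalized Harish-Chandra homomorphism by Kontsevich graphs, and proposed the latter expression as a route to the polynomial conjecture.

The Main Theorem shows that no such route can end in a formula for the isomorphism. It does {\it not} decide the conjecture for an individual pair over a field. Indeed, each of the pairs $(\mathfrak{gl}_n,\mathfrak{o}_n)$ has a Duflo map, by Harish-Chandra's theorem.

\subsection{Graph formulas and Wheeling formulas.}

Regard the three components of the bracket as tensors with two lower indices and one upper index, each index being coloured by $\fk$ or $\fp$. A {\it graph formula} in some input tensors is a finite linear combination, with constant coefficients, of operations of the following kind:
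\begin{itemize}
\item form a tensor product of copies of the bracket and of the inputs;
\item contract some upper indices with lower indices of the same colour;
\item permute the indices which remain.
\end{itemize}
Such an operation is described by a directed graph with two colours of edge. Cycles are allowed, and the graph need not be connected. Elements of $S^d(\fp)$ are treated as symmetric tensors. A graph formula can be evaluated in any dimension and, by the rule of signs, on superspaces.

If $\fg$ carries an invariant metric with $\fk\perp\fp$, then a {\it metric} graph formula may also use copies of the metric and of its inverse.

\begin{defn}
A {\bf Wheeling formula} is an operator $W=1+W_1+W_2+\cdots$ such that each $W_r:S^d(\fp)\to S^{d-r}(\fp)$ is a graph formula, linear in its input, and permitted to depend on $d$. A {\bf metric Wheeling formula} is defined in the same way from metric graph formulas.
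\end{defn}

We say that a homogeneous operation which lowers total degree by $r$ has {\it drop} $r$.

\subsection{The pairs $\fg(V)$ and their power sums.}\label{pairs}

Let $V$ be a superspace with an even non-degenerate supersymmetric bilinear form. The form identifies $\mathfrak{gl}(V)$ with $V\otimes V$. We write $\fg(V)$ for the symmetric pair
\[
\mathfrak{gl}(V)=\fk\oplus\fp,\qquad \fk=\Lambda^2V=\mathfrak{osp}(V),\qquad \fp=S^2V,
\]
with the metric $\str(XY)$. So $\fg(\C^n)$ is the pair $(\mathfrak{gl}_n,\mathfrak{o}_n)$. For $i\geq 1$, the {\it power sum} $p_i\in A_i$ is the invariant which the metric identifies with the function $X\mapsto\str X^i$ on $\fp$.

\subsection{The space of brackets, $\Zsp(K,P)$.}

For vector spaces $K$ and $P$, put
\[
\Zsp(K,P)=\Hom(\Lambda^2K,K)\oplus\Hom(K\otimes P,P)\oplus\Hom(\Lambda^2P,K).
\]
The group $G=GL(K)\times GL(P)$ acts on this space. A point $\mu$ which satisfies the Jacobi identity makes $K\oplus P$ a symmetric pair, and we write $A(\mu)\subset S(P)$ for its algebra of invariants. In the Main Theorem, differentiability is meant in the real sense.

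\section{Plan of the paper}

The obstruction is found on the superspace $V=\C^{1|2}$. There the algebra $A$ contains elements $u_2$ and $u_3$, of degrees $2$ and $3$, which satisfy the equation of a cusp, $u_3^2=u_2^3$. The corresponding differential operators satisfy the equation of a node, and no change of their lower terms will turn the node back into a cusp.

This example is not new. The algebras concerned are instances of the restriction theorem of Alldridge, Hilgert and Zirnbauer \cite{AHZ}, and of the Harish-Chandra isomorphisms of Alldridge \cite{A} and of Reif, Sahi, Serganova and Sherman \cite{RSSS}. Closely related algebras occur in the work of Sergeev and Veselov \cite{SV}. Our contribution is to show that the example constrains {\it ordinary} Lie algebras. This needs an argument, since an identity which holds for all ordinary symmetric pairs is not known in advance to hold for superalgebras. Two of the tools are borrowed: the use of superalgebras to test relations between graphs follows Vogel \cite{V}, and the treatment of the dimension as a variable follows Deligne \cite{De}.

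The work is divided as follows.
\begin{itemize}
\item Section \ref{graphs} collects the facts we need about graph formulas. The main one is that a Wheeling formula which works for enough of the pairs $\fg(\C^n)$ also works on the power sums of every $\fg(V)$.
\item Section \ref{obstruction} calculates the obstruction for $\C^{1|2}$ from scratch, and deduces part (1) of the Main Theorem.
\item The last two sections prove parts (2) and (3). In both, the point is to average a Duflo map over the group $G$, so that invariant theory turns it into a graph formula. An average of homomorphisms is not a homomorphism, so we average logarithms, one drop at a time.
\end{itemize}

\section{Calculating with graph formulas.}\label{graphs}

\subsection{The product $\hash$ as a graph formula.}

\begin{lem}\label{hashgraph}
There are graph formulas $B_r$, of drop $r$ and with $r$ brackets, such that
\[
u\hash v=uv+B_2(u,v)+B_4(u,v)+\cdots
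\]
for homogeneous $u,v\in S(\fp)$. They depend only on the degrees of $u$ and $v$, and are valid for all the pairs considered in Section \ref{product}.
\end{lem}

\begin{proof}
Consider the map $\fg^{\otimes d}\to U/U\fk\cong S(\fp)$, on tensors each of whose factors has a definite colour. In $U$, the exchange of two adjacent factors costs a tensor of length $d-1$ containing one bracket. If some factor has colour $\fk$, move the last such factor to the right-hand end, where it gives zero. If all factors have colour $\fp$, use exchanges to replace the tensor by its symmetrization.

These steps involve only brackets and permutations. So, by induction on $d$, the component of the map in $S^{d-r}(\fp)$ is a graph formula with $r$ brackets. Finally, the automorphism of $\fg$ which is $1$ on $\fk$ and $-1$ on $\fp$ respects $\hash$, and acts on $S^d(\fp)$ by $(-1)^d$. Hence the components of $\hash$ of odd drop vanish.
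\end{proof}

\subsection{Invariant theory.}

We shall use Schur--Weyl duality in the following form \cite{W}. The map
\[
\C[S_i\times S_j]\longrightarrow\End_G\bigl(K^{\otimes i}\otimes P^{\otimes j}\bigr)
\]
is surjective, and it is injective if $\dim K\geq i$ and $\dim P\geq j$. In the next lemma a {\it tensor space} is a direct sum of spaces of tensors on $K$ and $P$ with prescribed symmetries. The bracket is counted among the inputs, and need not satisfy the Jacobi identity.

\begin{lem}\label{weyl}\leavevmode
\begin{enumerate}
\item[(a)] A $G$-equivariant polynomial map between tensor spaces is a graph formula.
\item[(b)] Suppose that, in each term of some graph formula, the upper indices of the inputs and the lower indices of the output number at most $N$ in total. If the formula vanishes identically for some $K$ and $P$ of dimension at least $N$, then it vanishes on all superspaces, for all even inputs.
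\end{enumerate}
\end{lem}

\begin{proof}
Separate the multihomogeneous components, polarize them, and compose with the projections which impose the prescribed symmetries. Each component becomes a $G$-map between two spaces of the form $K^{\otimes i}\otimes P^{\otimes j}$. The centre of $G$ shows that it is zero unless the two spaces are equal. Part (a) now follows from surjectivity.

For a graph formula, the same steps produce elements of the group algebras $\C[S_i\times S_j]$, with $i+j\leq N$. These elements do not depend on $K$ and $P$, and they determine the values of the formula on all superspaces. Under the hypothesis of (b) they are zero, by injectivity.
\end{proof}

\subsection{Changing the dimension.}

Say that a Wheeling formula $W$, metric or not, {\it works for $V$} if, in the pair $\fg(V)$, it satisfies \eqref{order} with $r=4$ whenever $u$ and $v$ are monomials in the power sums.

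\begin{prop}\label{transfer}
Let $W$ be a Wheeling formula, possibly metric. In every $\fg(V)$ it maps the algebra generated by the power sums into itself. Moreover, $W$ works for every $V$ if either of the following holds.
\begin{enumerate}
\item[(a)] $W$ works for $\C^n$ for infinitely many $n$.
\item[(b)] $W$ does not use the metric, each $W_r$ has $r$ brackets, and $W$ works for $\C^n$ for $6\leq n\leq 18$.
\end{enumerate}
\end{prop}

\begin{proof}
Recall that a Brauer diagram is a system of strands, which describes a map between tensor powers of $V$ built from the form, its inverse, and permutations. Diagrams are composed by joining strands, and each closed loop contributes a factor of the superdimension $n=\dim V_{\bar 0}-\dim V_{\bar 1}$.

Replace each edge of a graph by two strands. The projections of $V\otimes V$ onto $\fk$ and $\fp$ are $\frac12(1\mp\tau)$, where $\tau$ exchanges the factors. The bracket is a difference of two diagrams with three strands each. The metric and its inverse are diagrams too, and $p_i$ is the diagram which links $i$ copies of $S^2V$ in a cycle. None of these descriptions depends on $V$.

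Now apply a graph formula with values in $S^d(\fp)$ to monomials in the power sums. The result is a linear combination of terms, each consisting of some closed loops and a matching of $2d$ points, projected from $V^{\otimes 2d}$ to $S^d(S^2V)$. The projection is unchanged if we permute the $d$ pairs of points, or exchange the points of a pair. So a matching which links the pairs in cycles of lengths $i_1,i_2,\ldots$ projects to $p_{i_1}p_{i_2}\cdots$. Hence the result is
\[
Q(n;p_1,\ldots,p_d),
\]
where $Q$ is a polynomial independent of $V$. This proves the first assertion.

By Lemma \ref{hashgraph}, the same applies to the component of drop $r\leq 4$ of
\[
W(uv)-W(u)\hash W(v).
\]
We obtain a polynomial $Q(n;p_1,\ldots,p_6)$, and it is enough to show that $Q=0$. For $V=\C^n$ with $n\geq 6$, the elements $p_1,\ldots,p_6$ are algebraically independent, as one sees on diagonal matrices. So if $W$ works for such a $\C^n$, then the coefficient in $Q$ of every monomial in the $p_i$ vanishes at $n$. This settles case (a).

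In case (b), an index of $u$ or $v$ can only be contracted with an index of a bracket. Every closed loop therefore contains one of the $3r$ strands belonging to the brackets. The coefficients of $Q$ thus have degree at most $12$ in $n$, and they vanish at $13$ points.
\end{proof}

\section{Calculating the obstruction.}\label{obstruction}

In this section $V=\C^{1|2}$, so that $n=-1$. Put
\[
u_2=2\bigl(p_2+p_1^2\bigr),\qquad u_3=\tfrac43\bigl(p_3+3p_1p_2+2p_1^3\bigr).
\]
Our aim is the following statement.

\begin{thm}\label{cusp}
In the pair $\fg(\C^{1|2})$ we have $u_3^2=u_2^3$. But if $U_2$ and $U_3$ are even elements of $A$ with leading terms $u_2$ and $u_3$, then
\[
\deg\bigl(U_3\hash U_3-U_2\hash U_2\hash U_2\bigr)\geq 2 .
\]
\end{thm}

It follows that {\it no Wheeling formula, metric or not, works for $\C^{1|2}$}. For suppose that $W$ does, and put $U_i=W(u_i)$. These are polynomials in the power sums, and so they are even invariants. Modulo terms of degree at most $1$,
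\begin{equation}\label{chain}
U_3\hash U_3\equiv W(u_3^2)=W(u_2^3)\equiv W(u_2^2)\hash U_2=U_2\hash U_2\hash U_2 ,
\end{equation}
which contradicts Theorem \ref{cusp}. Together with Proposition \ref{transfer}(a), this proves part (1) of the Main Theorem.

\subsection{The cusp and the node.}

Take a basis $v_0,v_1,v_2$ of $V$, with $v_0$ even and $v_1,v_2$ odd, in which the non-zero values of the form are
\[
(v_0,v_0)=(v_1,v_2)=-(v_2,v_1)=1 .
\]
The even part $\fa$ of $\fp$ consists of the matrices $X=\operatorname{diag}(s,t,t)$. On $\fa$ we have $p_i=s^i-2t^i$. We shall prove the next lemma in Section \ref{hcproof}.

\begin{lem}\label{hc}
There is an algebra homomorphism $\gamma$ from the even part of $(A,\hash)$ to $\C[x,c]$ with these properties.
\begin{enumerate}
\item[(a)] Every polynomial $F$ in its image satisfies $F(1,c)=F(-1,c)$.
\item[(b)] If $u\neq 0$, then $\gamma(u)$ has the same degree as $u$. Its leading form is the restriction to $\fa$ of the leading term of $u$, written in the coordinates $x=2(s-t)$ and $c=s-2t$.
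\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{cusp}]
Since $\str 1=-1$, the invariants $u_2$ and $u_3$ are the functions $2\str(X+p_1)^2$ and $\frac43\str(X+p_1)^3$. On $\fa$ we have $X+p_1=\operatorname{diag}(x,\frac x2,\frac x2)$. So $u_2$ and $u_3$ restrict to $x^2$ and $x^3$. The homogeneous invariant $u_3^2-u_2^3$ therefore restricts to zero, and it is zero by Lemma \ref{hc}(b).

Next, set $c=0$ in $\gamma(U_2)$ and $\gamma(U_3)$. We get monic polynomials $f_2$ and $f_3$ in $x$, of degrees $2$ and $3$. By Lemma \ref{hc}(a) they have the form
\[
f_2=x^2+\alpha,\qquad f_3=x^3+\lambda x^2-x+\nu .
\]
Then
\[
f_3^2-f_2^3=2\lambda x^5+(\lambda^2-2-3\alpha)x^4+2(\nu-\lambda)x^3+(1+2\lambda\nu-3\alpha^2)x^2+\cdots .
\]
If the second assertion of the theorem failed, all four displayed coefficients would vanish. The first two give $\lambda=0$ and $\alpha=-\frac23$. The last one then equals $-\frac13$.
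\end{proof}

\subsection{The proof of Lemma \ref{hc}.}\label{hcproof}

The map $\gamma$ will be the Harish-Chandra projection. Write $E_{ij}$ for the matrix units, and put $h=E_{00}$ and $c=E_{00}+E_{11}+E_{22}$. These two elements span $\fa$, and $c$ is central. The subalgebra $\fk$ is spanned by
\[
E_{12},\qquad E_{21},\qquad E_{11}-E_{22},\qquad \kappa=E_{10}-E_{02},\qquad E_{20}+E_{01}.
\]
Thus $\fg=\fn\oplus\fa\oplus\fk$, where $\fn$ is the abelian subalgebra spanned by the odd elements $E_{10}$ and $E_{20}$. Put $x=h+c-1$. By the Poincar\'e--Birkhoff--Witt theorem, for every even $u\in A$ there are unique polynomials $F$ and $H$ with
\begin{equation}\label{iwasawa}
\beta(u)\equiv F(x,c)+E_{10}E_{20}\,H(x,c)\pmod{U\fk}.
\end{equation}
Define $\gamma(u)=F$. In other words, $F$ is the component of $\beta(u)$ in the first summand of $U=S(\fa)\oplus(\fn U+U\fk)$.

Let $u'$ be another even invariant, with $\gamma(u')=F'$. Then $\fk\beta(u')\subset U\fk$, and $F\fn\subset\fn U$. So, modulo $\fn U+U\fk$,
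\[
\beta(u)\beta(u')\equiv F\beta(u')\equiv FF' .
\]
This shows that $\gamma$ is a homomorphism.

Now we multiply \eqref{iwasawa} on the left by $\kappa$. All congruences below are modulo $U\fk$, and the variable $c$ is suppressed. We have
\[
F(x)E_{10}=E_{10}F(x-1),\qquad E_{02}F(x)=F(x-1)E_{02},\qquad E_{02}\equiv E_{10}.
\]
Hence $E_{02}F(x)\equiv E_{10}F(x-2)$, and so
\[
\kappa F(x)\equiv E_{10}\bigl(F(x)-F(x-2)\bigr).
\]
For the second term of \eqref{iwasawa}, the brackets $[E_{02},E_{10}]=E_{12}$ and $[E_{02},E_{20}]=E_{00}+E_{22}$, together with $E_{10}^2=0$, give
\[
\kappa E_{10}E_{20}=-E_{12}E_{20}+E_{10}(E_{00}+E_{22})-E_{10}E_{20}E_{02}.
\]
The even part of $\fk$ commutes with $\fa$. Therefore
\begin{align*}
E_{12}E_{20}\,H(x)&\equiv E_{10}\,H(x),\\
(E_{00}+E_{22})\,H(x)&\equiv\tfrac12(h+c)\,H(x)=\tfrac12(x+1)\,H(x),\\
E_{10}E_{20}E_{02}\,H(x)&\equiv E_{10}E_{20}E_{10}\,H(x-2)=0 .
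\end{align*}
Since $\kappa\beta(u)\equiv 0$, we conclude that
\begin{equation}\label{difference}
F(x)-F(x-2)+\tfrac12(x-1)H(x)=0 .
\end{equation}
Setting $x=1$ proves (a).

Equation \eqref{difference} also gives $\deg H\leq\deg F-2$. So the filtration degree of the right-hand side of \eqref{iwasawa} is $\deg F$, and hence $\deg F=\deg u$. The leading form of $F$ is the image of the leading term of $u$ under
\[
S(\fp)=S(\fg/\fk)\longrightarrow S\bigl(\fg/(\fk+\fn)\bigr)=S(\fa).
\]
This map kills the odd part of $\fp$ and fixes $\fa$, so the metric identifies it with restriction to $\fa$. Under that identification $h$ and $c$ are the functions $s$ and $s-2t$, and the leading form $h+c$ of $x$ is $2(s-t)$. This proves (b).
\hfill$\Box$

\section{Averaging I: Smooth families.}\label{smooth}

This section proves part (2) of the Main Theorem. We state two lemmas, deduce the result from them, and then prove them.

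\subsection{From a smooth family to a Wheeling formula.}\label{twostep}

For a linear map $L$, write
\[
(\delta L)(u,v)=L(uv)-L(u)\,v-u\,L(v).
\]
Identities between bilinear maps on $A$ will always refer to inputs of total degree at most $6$. The first lemma replaces the equation for a Duflo map by a linear one.

\begin{lem}\label{log}
Let $*$ be a bilinear operation on $A$ of the form
\[
u*v=uv+B(u,v)+(\text{terms of drop greater than }r),
\]
where $B$ has drop $r\geq 1$. Suppose that $\Phi-1$ lowers degrees, and that $\Phi$ satisfies \eqref{order} with $*$ in place of $\hash$. Then the component $L_r$ of drop $r$ in $\log\Phi$ satisfies $\delta L_r=B$.
\end{lem}

Fix $K$ and $P$ as in the Main Theorem. Since $\dim\mathfrak{o}_{18}=153$ and $\dim S^2\C^{18}=171$, for each $n$ with $6\leq n\leq 18$ there are brackets which make $K\oplus P$ isomorphic to the direct sum of $\fg(\C^n)$ and an abelian pair. Let $Y\subset\Zsp(K,P)$ be the set of all these brackets. It is stable under $G$, and in particular under multiplication by non-zero scalars.

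\begin{lem}\label{average}
Let $B$ be a bilinear graph formula of drop $r\leq 4$ with $r$ brackets. Let $L$ be a map of class $C^4$ from a neighbourhood of $0$ in $\Zsp(K,P)$ to the endomorphisms of $S^{\leq 6}P$ of drop $r$. Suppose that, for all $\mu\in Y$ near $0$,
\begin{equation}\label{linear}
L(\mu)\text{ preserves }A(\mu)_{\leq 6},\qquad\text{and}\qquad\delta L(\mu)=B(\mu)\text{ on }A(\mu).
\end{equation}
Then some graph formula of drop $r$, with $r$ brackets, satisfies \eqref{linear} for all $\mu\in Y$.
\end{lem}

Suppose now that the map $\Phi$ of part (2) exists. Replace it by $1$ plus its components of positive drop. This does not change it on invariants. The series for $\log\Phi$ is then finite, so $\log\Phi$ is of class $C^4$. Each homogeneous component of $\log\Phi(\mu)$ preserves the graded subspace $A(\mu)_{\leq 6}$.

({\it Drop $2$.}) By Lemmas \ref{hashgraph} and \ref{log}, the component of drop $2$ in $\log\Phi$ satisfies \eqref{linear} with $B=B_2$. Lemma \ref{average} gives a graph formula $W_2$ which does the same.

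({\it Drop $4$.}) Put $T=1+W_2$, and define
\[
u*v=T^{-1}\bigl(Tu\hash Tv\bigr).
\]
Only even drops occur in this operation. Its component of drop $2$ is $B_2-\delta W_2$, which vanishes on $A(\mu)$ for $\mu\in Y$. Its component $B'$ of drop $4$ is a graph formula with four brackets. The map $T^{-1}\Phi$ satisfies \eqref{order} for $*$, with $r=4$. So the two lemmas give a graph formula $W_4$ which satisfies \eqref{linear} with $B=B'$.

It follows that $1+W_4$ satisfies \eqref{order} for $*$, with $r=4$. Hence
\[
W=(1+W_2)(1+W_4)
\]
is a Duflo map to order $4$ for every $\mu\in Y$. Extend it by the identity in degrees above $6$.

The power sums of $\fg(\C^n)$ remain invariant when an abelian pair is added to it, and the values which $W$ and $\hash$ take on them do not change. So $W$ works for $\C^n$ for $6\leq n\leq 18$. By Proposition \ref{transfer}(b) it works for $\C^{1|2}$, and we saw in Section \ref{obstruction} that this is impossible. Part (2) of the Main Theorem follows.

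\subsection{Proofs of the two lemmas.}

\begin{proof}[Proof of Lemma \ref{log}]
Let $m$ be the usual multiplication, and put
\[
L=\log\Phi,\qquad \Delta=L\otimes 1+1\otimes L .
\]
Then $\delta L=Lm-m\Delta$. Telescoping each $L^km-m\Delta^k$ gives
\[
\Phi\,m-m\,(\Phi\otimes\Phi)=e^Lm-m\,e^\Delta=\sum_{i,j\geq 0}\frac{L^i\,(\delta L)\,\Delta^j}{(i+j+1)!}.
\]
By hypothesis, the left-hand side is $B$ plus terms of drop greater than $r$. Both $L$ and $\Delta$ strictly lower degrees. Comparing the components of drop $1,2,\ldots,r$ in turn, we find that $\delta L$ has no component of drop less than $r$, and that its component of drop $r$ is $B$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
Let $\partial/\partial z$ be the Wirtinger derivative in a complex variable $z$, and put
\[
L'(\mu)=\frac{1}{r!}\,\frac{\partial^r}{\partial z^r}L(z\mu)\Big|_{z=0}.
\]
This is a complex polynomial in $\mu$, homogeneous of degree $r$. For $\mu\in Y$ and $z\neq 0$ we have $A(z\mu)=A(\mu)$ and $B(z\mu)=z^rB(\mu)$. So, for small $z$, the map $L(z\mu)$ preserves $A(\mu)_{\leq 6}$ and satisfies $\delta L(z\mu)=z^rB(\mu)$ on $A(\mu)$. By continuity this includes $z=0$. Differentiating shows that $L'$ satisfies \eqref{linear} for every $\mu\in Y$.

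Consider all the homogeneous polynomial maps of degree $r$, with values of drop $r$, which satisfy \eqref{linear} on $Y$. They form a non-empty affine subspace of a finite-dimensional rational representation of $G$. This subspace is $G$-stable, because $Y$ is $G$-stable and $B$ is equivariant. Since $G$ is reductive, the subspace contains a fixed point. By Lemma \ref{weyl}(a), that point is a graph formula.
\end{proof}

\section{Averaging II: A pair over a ring.}

It remains to prove part (3). The example will be a truncation of the universal symmetric pair whose invariants contain a cusp.

\subsection{The ring $R$.}

Let $\dim K=\dim P=10$, and let
\[
\Zsp'=\Zsp(K,P)\oplus S^2P\oplus S^3P,
\]
with points $\zeta=(\mu,u_2,u_3)$. Let $\rho(\zeta)$ be the list of the following tensors:
\begin{itemize}
\item the Jacobiator of $\mu$;
\item the linear form $\kappa\mapsto\tr_P\mu(\kappa,\cdot)$ on $K$;
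\item the maps $\kappa\mapsto\kappa\cdot u_2$ and $\kappa\mapsto\kappa\cdot u_3$, where $\kappa\in K$ acts on $S(P)$ by the derivation extending $\mu(\kappa,\cdot)$;
\item the element $u_3^2-u_2^3$ of $S^6P$.
\end{itemize}
Each of these is a graph formula. Let $J\subset\C[\Zsp']$ be the ideal generated by the coordinates of $\rho$, let $\mathfrak{m}$ be the ideal of the origin, and put
\[
R=\C[\Zsp']\big/\bigl(J+\mathfrak{m}^8\bigr).
\]
This is a finite-dimensional local algebra. The tautological bracket makes $R\otimes(K\oplus P)$ a symmetric pair over $R$. The tautological elements $u_2$ and $u_3$ lie in its algebra of invariants $A\subset R\otimes S(P)$, and satisfy $u_3^2=u_2^3$.

Let $z\in\C^\times$ act on $\Zsp'$ by $(\mu,u_2,u_3)\mapsto(\mu,z^2u_2,z^3u_3)$, and put $G'=G\times\C^\times$. This group acts on the polynomial maps $\Zsp'\to S(P)$, and the action descends to $R\otimes S(P)$. It preserves $A$, its grading, and both of its products.

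\subsection{The pair over $R$ has no Duflo map.}

Suppose that it has a Duflo map $\Phi$ to order $4$.

({\it Averaging.}) Repeat the two steps of Section \ref{twostep} inside the finite-dimensional space $\End_\C(A_{\leq 6})$. At each step Lemma \ref{log} shows that an equation $\delta L=B$, with $B$ invariant under $G'$, has a solution of the required drop. The solutions form a $G'$-stable affine subspace, so one of them is $G'$-invariant. We obtain a $G'$-equivariant Duflo map to order $4$ of the form $W=(1+W_2)(1+W_4)$. Put
\[
U_i=W(u_i)=u_i+w_i\qquad(i=2,3),
\]
where $w_i\in A_{i-2}$. As in \eqref{chain},
\begin{equation}\label{ring}
\deg\bigl(U_3\hash U_3-(U_2\hash U_2)\hash U_2\bigr)\leq 1 .
\end{equation}

({\it Passing to graphs.}) The element $w_i$ transforms under $G'$ exactly as $u_i$ does. By complete reducibility it lifts to a polynomial map $\Zsp'\to S^{i-2}P$ which transforms in the same way. The factor $\C^\times$ forces this map to be linear in $u_i$ and independent of the other $u$. The scalars in $G$ then force it to be quadratic in $\mu$. By Lemma \ref{weyl}(a) it is a graph formula with two brackets, which we again call $w_i$.

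Let $E$ be one of the following graph formulas:
\begin{itemize}
\item the map $\kappa\mapsto\kappa\cdot w_3$;
\item a component of degree at least $2$ of the difference in \eqref{ring}, expanded by Lemma \ref{hashgraph}.
\end{itemize}
The coordinates of $E$ lie in $J+\mathfrak{m}^8$. Grade $\C[\Zsp']$ by the degree in $\mu$, and also by the weight, where the coordinates of $u_i$ have weight $i$. Both $J$ and $\mathfrak{m}^8$ are homogeneous for these two gradings. So is $E$, which has degree at most $4$ in $\mu$ and weight at most $6$. A monomial with these bounds has total degree at most $7$. Hence the coordinates of $E$ lie in $J$, and
\begin{equation}\label{certificate}
E(\zeta)=C(\zeta)\,\rho(\zeta)\qquad\text{for all }\zeta\in\Zsp',
\end{equation}
where $C$ is a polynomial family of linear maps. After averaging, we may assume that $C$ is $G'$-equivariant. Then $C$ is a graph formula by Lemma \ref{weyl}(a), and every term of $C\rho$ has the same degree in $\mu$, and the same weight, as $E$.

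({\it Evaluating on $\C^{1|2}$.}) In each term of \eqref{certificate}, the brackets have at most $4$ upper indices and the $u_i$ have at most $6$. In the one case where the output has a lower index, the corresponding count is $3+3+1$. So Lemma \ref{weyl}(b) applies with $N=10$, and \eqref{certificate} holds on all superspaces.

Take $\zeta$ to consist of the bracket of $\fg(\C^{1|2})$ and the invariants $u_2$ and $u_3$ of Section \ref{obstruction}. Then $\rho(\zeta)=0$: the supertrace vanishes because $\mathfrak{osp}(1|2)$ equals its derived algebra, and the last equation is the first assertion of Theorem \ref{cusp}. So every $E$ vanishes at $\zeta$. Thus $u_2+w_2(\zeta)$ and $u_3+w_3(\zeta)$ are even invariants of $\fg(\C^{1|2})$ which satisfy \eqref{ring}. This contradicts the second assertion of Theorem \ref{cusp}, and the proof of the Main Theorem is complete.
\hfill$\Box$

\begin{thebibliography}{BGRT}

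\bibitem[AM]{AM} A. Alekseev and E. Meinrenken, {\it Lie theory and the Chern--Weil homomorphism}, Ann. Sci. \'Ecole Norm. Sup. {\bf 38} (2005).

\bibitem[A]{A} A. Alldridge, {\it The Harish-Chandra isomorphism for reductive symmetric superpairs}, arXiv:1004.0732.

\bibitem[AHZ]{AHZ} A. Alldridge, J. Hilgert and M. R. Zirnbauer, {\it Chevalley's restriction theorem for reductive symmetric superpairs}, arXiv:0812.3530.

\bibitem[BGRT]{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. Thurston, {\it Wheels, wheeling, and the Kontsevich integral of the unknot}, Israel J. Math. {\bf 119} (2000).

\bibitem[BLT]{BLT} D. Bar-Natan, T. Le and D. Thurston, {\it Two applications of elementary knot theory to Lie algebras and Vassiliev invariants}, Geom. Topol. {\bf 7} (2003).

\bibitem[CT]{CT} A. S. Cattaneo and C. Torossian, {\it Quantification pour les paires sym\'etriques et diagrammes de Kontsevich}, Ann. Sci. \'Ecole Norm. Sup. {\bf 41} (2008), 789--854.

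\bibitem[De]{De} P. Deligne, {\it La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Institute, 2007.

\bibitem[D1]{D1} M. Duflo, {\it Op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie}, Ann. Sci. \'Ecole Norm. Sup. {\bf 10} (1977).

\bibitem[D2]{D2} M. Duflo, in: {\it Open problems in representation theory of Lie groups}, Katata, 1986.

\bibitem[K]{K} M. Kontsevich, {\it Deformation quantization of Poisson manifolds}, Lett. Math. Phys. {\bf 66} (2003).

\bibitem[RSSS]{RSSS} S. Reif, S. Sahi, V. Serganova and A. Sherman, {\it The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions}, arXiv:2606.11407.

\bibitem[R1]{R1} F. Rouvi\`ere, {\it Espaces sym\'etriques et m\'ethode de Kashiwara--Vergne}, Ann. Sci. \'Ecole Norm. Sup. {\bf 19} (1986).

\bibitem[R2]{R2} F. Rouvi\`ere, {\it Symmetric spaces and the Kashiwara--Vergne method}, Lecture Notes in Math. {\bf 2115}, Springer, 2014.

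\bibitem[SV]{SV} A. N. Sergeev and A. P. Veselov, {\it Deformed quantum Calogero--Moser problems and Lie superalgebras}, Comm. Math. Phys. {\bf 245} (2004).

\bibitem[T]{T} C. Torossian, {\it Op\'erateurs diff\'erentiels invariants sur les espaces sym\'etriques I, II}, J. Funct. Anal. {\bf 117} (1993).

\bibitem[V]{V} P. Vogel, {\it Algebraic structures on modules of diagrams}, J. Pure Appl. Algebra {\bf 215} (2011).

\bibitem[W]{W} H. Weyl, {\it The classical groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
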